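\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newcommand{\R}{\mathbb{R}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{corollaryA}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\begin{document}

\begin{center}
{\Large \bf Entire Graphs with Negative Ricci Curvature in $\R^{n+1}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
By means of an interior gradient estimate that assumes no differential equation, we show that an entire graph with negative Ricci curvature in $\R^{n+1}$ cannot have sublinear growth. This extends Bernstein's theorem on negatively curved surfaces to all dimensions, and the exponent of growth is sharp. In $\R^4$ we show that linear growth is impossible as well, in contrast with the case of surfaces. Hence the Gauss image of a complete hypersurface with negative Ricci curvature in $\R^4$ never lies in a compact subset of an open hemisphere.
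\end{abstract}

\section{Introduction}\label{Sec:Intro}

Let $\kappa_1\geq\dots\geq\kappa_n$ be the principal curvatures of a hypersurface in $\R^{n+1}$, and put $H=\sum\kappa_i$ and $|A|^2=\sum\kappa_i^2$. When $n=2$, each of the following conditions says that the Gaussian curvature is negative:
$$
\begin{array}{ll}
\kappa_1>0>\kappa_n & \text{\em (strict) saddle condition}\\
H^2<|A|^2 & \text{\em negative scalar curvature}\\
\kappa_i(H-\kappa_i)<0 \ \text{ for all } i & \text{\em negative Ricci curvature}\\
\kappa_i\kappa_j<0 \ \text{ for all } i\neq j & \text{\em negative sectional curvature}
\end{array}
$$
In general each condition implies the one above it, and the last cannot hold when $n\geq3$.

There are two classical global theorems on negatively curved surfaces in $\R^3$. Bernstein's theorem \cite{Bern}, whose proof was completed in \cite{Hopf2, Mickle}, says that if the graph of a function $u$ on $\R^2$ has Gaussian curvature $K\leq0$ and $K\not\equiv0$, then $u$ cannot be $o(|x|)$. Efimov's theorem \cite{Ef} says that no complete surface has $K\leq-1$. Reilly \cite{Re2} and Yau \cite{Yau} proposed to carry Efimov's theorem to higher dimensions with the Ricci curvature in place of $K$. Smyth and Xavier \cite{SX} did so for $n=3$, and for $n\geq4$ under an additional assumption on the sectional curvatures.

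In this paper we treat the corresponding problem for Bernstein's theorem: can an entire graph with negative Ricci curvature be bounded, or have sublinear growth? We do not know where, if anywhere, this question appears in print, but the known results do not answer it. Hopf \cite{Hopf1} showed that the Liouville theorem which Bernstein deduced from his result fails in more than two variables. Chern \cite{Chern} proved that the scalar curvature of an entire graph is never bounded above by a negative constant, and Fontenele \cite{Fon} proved that $\inf|A|=0$ on an entire graph with negative Ricci curvature when $n\geq3$. These last two theorems put no restriction on the growth of the graph. We prove that the answer is no in every dimension.

\begin{maintheorem}
Let $n\geq3$, and let $u\in C^2(\R^n)$ be a function whose graph has negative Ricci curvature. Then
$$
\liminf_{R\to\infty}\frac1R\osc_{B_R}u>0.
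$$
If $n=3$, or more generally if one principal curvature is opposite in sign to all the others, then
$$
\lim_{R\to\infty}\frac1R\osc_{B_R}u=\infty.
$$
\end{maintheorem}

For every $n\geq3$ and every $a>1$ there is such a graph with $u=O(|x|^a)$ (cf. Example \ref{Ex:Sharp}), so the exponent $1$ is sharp in both statements. The second statement is false for surfaces, since $\sqrt{1+x_1^2}-\sqrt{1+x_2^2}$ has bounded gradient and a negatively curved graph. It has the following consequence, which may be compared with Moser's theorem \cite{Mo2} on minimal graphs of bounded slope.

\begin{corollaryA}
The Gauss image of a complete oriented hypersurface immersed in $\R^4$ with negative Ricci curvature is not contained in a compact subset of an open hemisphere.
\end{corollaryA}

The first statement of the Main Theorem comes from the local estimate
\begin{equation}\label{Eq:IntroEst}
\frac{|Du(0)|}{\sqrt{1+|Du(0)|^2}}\leq \frac{C(n)}R\osc_{B_R}u
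\end{equation}
(cf. Theorem \ref{Thm:Gradient}). For minimal graphs this follows from the gradient estimate of Bombieri, De Giorgi and Miranda \cite{BDM}. Here there is no equation to differentiate, and in fact \eqref{Eq:IntroEst} is false for negatively curved surfaces, as $u=\delta(\sin mx_1+x_1x_2)$ shows. We use instead the divergence structure of the scalar curvature of a graph \cite{Chern, Re1}. When the underlying vector field is weighted by a power of the slope, the extra term is exactly the Ricci curvature in the direction of steepest ascent (cf. Theorem \ref{Thm:Identity}). Its sign makes Moser's iteration \cite{Mo1} available. The technique of turning this one component of the Ricci tensor into a divergence inequality for the height function is due to Bonini, Ma and Qing \cite{BMQ}, who apply it to hypersurfaces of nonnegative Ricci curvature in hyperbolic space.

For the second statement we use the doubling of variables of Ishii and Lions \cite{IL} and the theory of Pucci's extremal operators \cite{CC}. We show that a graph of linear growth has a blow-down lying below three hyperplanes through the origin with linearly independent normals. This forces two negative principal curvatures at some point.

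We leave two borderline cases open. We do not know whether linear growth can occur when $n\geq4$ and there are at least two principal curvatures of each sign. Also, we allow the Ricci curvature to be merely nonpositive only under a one-sided condition on $H$, which holds for instance when $H$ does not change sign. Some such condition is needed for \eqref{Eq:IntroEst}, because of cylinders over plane curves. We do not know whether these cylinders are the only entire graphs with nonpositive Ricci curvature and sublinear growth.

\section{Graphs with a Single Negative Principal Curvature}\label{Sec:IndexOne}

This section contains the proof of the second statement of the Main Theorem. We first pass from linear growth to bounded slope, and then rule out bounded slope.

For a $C^2$ function $u$ on a domain in $\R^n$, $n\geq3$, put
$$
W=\sqrt{1+|Du|^2},\qquad g=I+Du\otimes Du .
$$
The principal curvatures of its graph are the eigenvalues of $W^{-1}D^2u$ with respect to $g$. The Ricci curvature is defined by the Gauss equations, so its eigenvalues are $\kappa_i(H-\kappa_i)$. If they are negative, then no $\kappa_i$ vanishes and both signs occur. The number of negative principal curvatures is therefore constant, and we call it the \emph{index}. Replacing $u$ by $-u$ if necessary, we always assume that the index is at most $n/2$. In particular it equals one when $n=3$. Since $n\geq3$, we then have $\kappa_2>0$, and so
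\begin{equation}\label{Eq:Hbound}
H<\kappa_2 .
\end{equation}
When the index is one, \eqref{Eq:Hbound} implies
\begin{equation}\label{Eq:Dominant}
\kappa_1<-\kappa_n .
\end{equation}

The following lemma will be used three times.

\begin{lemma}\label{Lem:TwoPoint}
Let $w$, $\omega$ and $\varphi$ be $C^2$ functions, and suppose that
$$
w(x)-w(y)-\omega(|x-y|)-\varphi(y)
$$
has a local maximum at a pair $(x,y)$ with $t=|x-y|>0$. Assume that $\omega''(t)<0$ and that $D^2w(x)$ has $n-1$ positive eigenvalues. Then $M=D^2w(y)+D^2\varphi(y)$ satisfies
$$
M\geq0\quad\text{and}\quad M(e,e)\geq-\omega''(t),\qquad\text{where } e=\frac{x-y}t .
$$
\end{lemma}

\begin{proof}
For $\xi\in\R^n$, $\tau\in\R$ and small $s$, the points $x+s(\xi+\tau e)$ and $y+s\xi$ are at distance $t+s\tau$. Differentiating twice in $s$ gives
$$
D^2w(x)(\xi+\tau e,\xi+\tau e)-\omega''(t)\tau^2\leq M(\xi,\xi).
$$
The choice $\xi=e$, $\tau=-1$ proves the second inequality. The choice $\xi=0$, $\tau=1$ gives $D^2w(x)(e,e)<0$, so $e$ is transversal to a hyperplane on which $D^2w(x)$ is positive definite. Given any $\xi$, we may choose $\tau$ so that $\xi+\tau e$ lies in this hyperplane. Then $M(\xi,\xi)\geq0$.
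\end{proof}

\begin{proposition}\label{Prop:LargeSlope}
Suppose that the graph of $u\in C^2(\overline{B}_{2R})$ has negative Ricci curvature and index one, and put $m=R^{-1}\osc_{B_{2R}}u$. Then
$$
|Du(0)|\leq(1+2m)\exp(13m^2).
$$
\end{proposition}

\begin{proof}
By scaling we may take $R=1$. Note that $m>0$. Let $L=(1+2m)\exp(13m^2)$ and
$$
\omega(t)=\frac{\log(1+13mLt)}{13m},
$$
so that $\omega'=L\exp(-13m\omega)$ and $\omega''=-13m(\omega')^2$. Define $T$ by $\omega(T)=m$. On $[0,T]$ we have $\omega'\geq1+2m$, and hence $T<1$. Consider
$$
F(x,y)=u(x)-u(y)-\omega(|x-y|)-m|y|^2\quad\text{on }\{|y|\leq1,\ |x-y|\leq T\}.
$$
It is nonpositive where $|y|=1$, where $|x-y|=T$, and where $x=y$.

If $F$ has a positive maximum, then Lemma \ref{Lem:TwoPoint} applies there. It gives $D^2u(y)\geq-2mI\geq-2mg$, and therefore $D^2u(y)\leq2mg$ by \eqref{Eq:Dominant}. Moreover $Du(y)=\omega'e-2my$, so $|Du(y)|\leq2\omega'$ and $g(e,e)\leq5(\omega')^2$ at $y$. The second inequality of the lemma now yields
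$$
13m(\omega')^2\leq D^2u(y)(e,e)+2m\leq12m(\omega')^2,
$$
which is absurd. Thus $F\leq0$, and taking $y=0$ and $x\to0$ we get $|Du(0)|\leq\omega'(0)=L$.
\end{proof}

For $\Theta\geq1$ and a symmetric matrix $X$ with eigenvalues $\lambda_i$, the Pucci operators are
$$
\mathcal M^-(X)=\sum_{\lambda_i>0}\lambda_i+\Theta\sum_{\lambda_i<0}\lambda_i,\qquad \mathcal M^+(X)=-\mathcal M^-(-X).
$$
Both are nondecreasing in $X$. We need three standard facts, in which the functions are continuous and the inequalities are understood in the viscosity sense.

\begin{theorem}[{\cite[Proposition 2.9, Theorem 4.8, Proposition 4.9]{CC}}]\label{Thm:Pucci}
\mbox{}
\begin{enumerate}
\item[(a)] The inequality $\mathcal M^-(D^2f)\leq0$ is preserved under locally uniform limits.
\item[(b)] If $b\geq0$ and $\mathcal M^+(D^2b)\geq0$ in $B_1(y_0)$, then $b(y_0)\leq C(n,\Theta)\int_{B_1(y_0)}b$.
\item[(c)] If $\mathcal M^-(D^2f)\leq0$ in a connected open set and $f$ attains its infimum there, then $f$ is constant.
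\end{enumerate}
\end{theorem}

\begin{theorem}\label{Thm:BoundedSlope}
If the graph of $u\in C^2(\R^n)$ has negative Ricci curvature and index one, then $Du$ is unbounded.
\end{theorem}

\begin{proof}
Suppose that $W^2\leq\Lambda$, and normalize $u(0)=0$. Then $I\leq g\leq\Lambda I$. By \eqref{Eq:Dominant}, the eigenvalues $\lambda_1\geq\dots\geq\lambda_n$ of $D^2u$ satisfy
\begin{equation}\label{Eq:Class}
\lambda_{n-1}>0\quad\text{and}\quad\lambda_1\leq-\Lambda\lambda_n .
\end{equation}
These conditions survive rescaling, multiplication by a positive constant, and addition of a linear function. They imply $\mathcal M^-(D^2u)\leq0$ with $\Theta=n\Lambda$.

Choose $R_j\to\infty$ such that $u_j(x)=u(R_jx)/R_j$ converges locally uniformly to a Lipschitz function $v$. Then $v(0)=0$ and $\mathcal M^-(D^2v)\leq0$. Let $\mathcal K$ be the closed convex hull of $Du(\R^n)$. It is compact, and it has interior points because $D^2u$ is invertible. We have
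\begin{equation}\label{Eq:Support}
v(x)-v(y)\leq\max_{q\in\mathcal K}q\cdot(x-y).
\end{equation}

The convex function $c\mapsto\max_{q\in\mathcal K}|q-c|$ is differentiable almost everywhere, so almost every $c\in\R^n$ has a unique farthest point $p$ in $\mathcal K$. In the first two steps we fix such a pair $c,p$ and put
$$
\rho=|p-c|,\qquad e=\frac{p-c}\rho,\qquad w=\frac{u-c\cdot x}\rho,\qquad \bar w=\frac{v-c\cdot x}\rho .
$$
Then $\sup|Dw|=1$, and $\bar w$ is $1$-Lipschitz. Call a segment $[y,x]$ \emph{extremal} if $\bar w(x)-\bar w(y)=|x-y|>0$. By \eqref{Eq:Support} and the uniqueness of $p$, for such a segment $x-y$ is a positive multiple of $e$. The function $v-p\cdot x=\rho(\bar w-e\cdot x)$ is constant on it.

\medskip
\noindent\emph{Step 1. Every neighborhood of the origin contains an extremal segment.}

Let $r>0$, $0<\gamma<1$ and $\tau=1/(2\Lambda+2)$. Choose $z$ with $|Dw(z)|>1-\gamma/2$ and set $\tilde w_j(x)=w(z+rR_jx)/(rR_j)$. These functions are $1$-Lipschitz, satisfy \eqref{Eq:Class}, and converge locally uniformly to $\bar w(rx)/r$. Put
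$$
\omega(t)=t-\frac\gamma2\Big(t+\frac{t^2}\tau\Big),\qquad
F(x,y)=\tilde w_j(x)-\tilde w_j(y)-\omega(|x-y|)-\gamma\tau|y|^2 .
$$
Since $|D\tilde w_j(0)|>\omega'(0)$, the maximum of $F$ over $\{|y|\leq1,\ |x-y|\leq\tau\}$ is positive. On this set $F\leq\gamma|x-y|-\gamma\tau|y|^2$, so $x\neq y$ and $|y|<1$ at a maximum point. If also $|x-y|<\tau$, then by Lemma \ref{Lem:TwoPoint} the eigenvalues of $D^2\tilde w_j(y)$ satisfy
$$
\lambda_n\geq-2\gamma\tau\quad\text{and}\quad\lambda_1\geq\frac\gamma\tau-2\gamma\tau>2\Lambda\gamma\tau,
$$
contrary to \eqref{Eq:Class}. Hence $|x-y|=\tau$ and $\tilde w_j(x)-\tilde w_j(y)\geq(1-\gamma)\tau$. Letting $j\to\infty$ and then $\gamma\to0$, we obtain an extremal segment of length $\tau r$ in $B_{2r}$.

\medskip
\noindent\emph{Step 2. The set $\{Dv=p\}$ has positive measure.}

Let $\ell(y)=\sup\{t\geq0:\bar w(y+te)-\bar w(y)=t\}$. If $\ell(y)=\infty$ for some $y$, then
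$$
\bar w(x)\geq\bar w(y)+\lim_{t\to\infty}\big(t-|y+te-x|\big)=\bar w(y)+e\cdot(x-y)
$$
for all $x$. By Theorem \ref{Thm:Pucci}(c) equality holds everywhere, and $Dv\equiv p$.

So assume that $\ell$ is finite. By Step 1 there is $y_0$ with $\ell(y_0)>0$. Let $B=B_1(y_0)$. As $\ell$ is upper semicontinuous, $\ell<T$ on $\overline B$ for some $T$. By compactness there is $\delta>0$ such that
\begin{equation}\label{Eq:Drop}
\bar w(x)-\bar w(y)\leq T-2\delta\quad\text{for } y\in\overline B,\ |x-y|=T.
\end{equation}
Let $w_j(x)=w(R_jx)/R_j$. For $0<\gamma<\delta/T^2$ and $y\in\overline B$ define
$$
b_{\gamma,j}(y)=\frac1\gamma\max_{|x-y|\leq T}\Big(w_j(x)-w_j(y)-|x-y|+\gamma|x-y|^2\Big).
$$
This function is continuous and takes values in $[0,T^2]$. We claim that for large $j$ it satisfies $\mathcal M^+(D^2b_{\gamma,j})\geq0$ in $B$. Let $\varphi\in C^2$ touch $\gamma b_{\gamma,j}$ from above at $y$. If $b_{\gamma,j}(y)=0$, then $\varphi$ has a local minimum at $y$, and $D^2\varphi(y)\geq0$. Otherwise \eqref{Eq:Drop} shows that a maximizing $x$ has $0<|x-y|<T$. Lemma \ref{Lem:TwoPoint} with $\omega(t)=t-\gamma t^2$ then gives $D^2\varphi(y)\geq-D^2w_j(y)$, so
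$$
\mathcal M^+(D^2\varphi(y))\geq-\mathcal M^-(D^2w_j(y))\geq0.
$$
This proves the claim, and Theorem \ref{Thm:Pucci}(b) gives $b_{\gamma,j}(y_0)\leq C\int_Bb_{\gamma,j}$.

As $j\to\infty$, $b_{\gamma,j}$ converges uniformly to the function $b_\gamma$ defined in the same way from $\bar w$. Clearly $b_\gamma\geq\ell^2$. If $x_\gamma$ is a maximizer for $b_\gamma(y)$, then
$$
b_\gamma(y)\leq|x_\gamma-y|^2\quad\text{and}\quad\bar w(x_\gamma)-\bar w(y)\geq|x_\gamma-y|-\gamma T^2 .
$$
Hence $b_\gamma\to\ell^2$ pointwise as $\gamma\to0$. By dominated convergence $0<\ell(y_0)^2\leq C\int_B\ell^2$, so $\{\ell>0\}$ has positive measure. At each point of this set where $\bar w$ is differentiable we have $D\bar w=e$, that is, $Dv=p$.

\medskip
\noindent\emph{Step 3. There are three non-collinear points $p_1,p_2,p_3$ with $v(x)\leq p_i\cdot x$ for all $x$.}

By Step 2, only countably many points of $\mathcal K$ occur as unique farthest points. Call $p$ a \emph{corner} if it is the unique farthest point for a set of $c$ of positive measure. Then the farthest point from almost every $c$ is a corner. For a unit vector $\xi$ and $k\in\mathbb N$, choose such a $c_k$ with $|c_k+k\xi|\leq1$, and let $p^{(k)}$ be its corner. The inequality $|q-c_k|^2\leq|p^{(k)}-c_k|^2$ gives $q\cdot\xi\leq p^{(k)}\cdot\xi+O(1/k)$ for $q\in\mathcal K$. Thus $\mathcal K$ is the closed convex hull of its corners, and three of them are not collinear.

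It remains to show that $f=v-p\cdot x$ is nonpositive for each corner $p$. The convex cone
$$
N=\{\xi:\xi\cdot(q-p)\leq0\ \text{for all } q\in\mathcal K\}
$$
contains $p-c$ whenever $p$ is farthest from $c$. Its boundary has measure zero, so we can choose $c$, with unique farthest point $p$, for which $e$ lies in the interior $N^\circ$. By \eqref{Eq:Support},
\begin{equation}\label{Eq:Monotone}
f(z+\xi)\leq f(z)\quad\text{for all } z\in\R^n,\ \xi\in N .
\end{equation}
Let $[y,x]$ be an extremal segment for this $c$. On the open cone $x-N^\circ$ we have $f\geq f(x)$, with equality at $y$. By Theorem \ref{Thm:Pucci}(c), $f\equiv f(x)$ on this cone. For any $z$, the point $z-te$ belongs to the cone when $t$ is large, and so $f(z)\leq f(x)$ by \eqref{Eq:Monotone}. By Step 1 we may let $x\to0$, which gives $f\leq0$.

\medskip
\noindent\emph{Step 4. Conclusion.}

Let $\bar p=(p_1+p_2+p_3)/3$, and let $\pi$ be the orthogonal projection onto the $2$-plane spanned by the vectors $p_i-\bar p$. By Step 3, $v(x)\leq\bar p\cdot x-\alpha|\pi x|$ for some $\alpha>0$. Put
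$$
P(x)=\bar p\cdot x-|\pi x|^2+|x-\pi x|^2.
$$
Then $v-P$ has a strict local maximum at $0$, so $u_j-P$ has a local maximum near $0$ for large $j$. There $D^2u_j\leq D^2P$ is negative definite on a $2$-plane, which contradicts $\lambda_{n-1}>0$.
\end{proof}

\begin{example}\label{Ex:Sharp}
Let $a>1$, write $x=(x',x_n)$, and put
$$
f=(1+x_n^2)^{a/2},\qquad u=\varepsilon\sqrt{f^2+|x'|^2}-f,\qquad 0<\varepsilon\leq\tfrac12 .
$$
Then $u=O(|x|^a)$, and $ff''\geq2c\,(1+f'^2)$ for some $c=c(a)>0$. The Hessian of $u$ is positive definite on the hyperplane $\xi_n=0$, so $\kappa_{n-1}>0$. The chain rule gives
$$
D^2u(\xi,\xi)\leq\frac\varepsilon f\big(|\xi'|^2+f'^2\xi_n^2\big)-\frac{f''}2\xi_n^2,\qquad |f'\xi_n|\leq2|Du\cdot\xi|+|\xi'|,
$$
and $g_{nn}\leq1+f'^2$. It follows that $W\kappa_1\leq6\varepsilon/f$ and, if $\varepsilon<c$, that $W\kappa_n\leq(\varepsilon-c)/f$. For $\varepsilon<c/(6n)$ we obtain $\kappa_n<H<0<\kappa_{n-1}$, so the graph has negative Ricci curvature and index one.
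\end{example}

\section{Calculations for Graphs in Euclidean Space}\label{Sec:Calc}

Lemma \ref{Lem:TwoPoint} is of no use when the index is larger than one, and we turn to integral identities. On a graph with nonpositive Ricci curvature we write
$$
Q=\sqrt{-\Scal}=\sqrt{|A|^2-H^2}.
$$
All that we shall need from now on is the condition
\begin{equation}\label{Eq:Star}
\Ric\leq0\quad\text{and}\quad H\leq Q .
\end{equation}
It is obviously satisfied when $\Ric\leq0$ and $H\leq0$.

\begin{lemma}\label{Lem:Algebra}
A graph with negative Ricci curvature, with $n\geq3$ and index at most $n/2$, satisfies \eqref{Eq:Star}. Whenever \eqref{Eq:Star} holds,
$$
\kappa_1\leq2Q\quad\text{and}\quad|A|\leq3Q-H .
$$
\end{lemma}

\begin{proof}
At a point where $H>0$, \eqref{Eq:Hbound} gives $|A|^2\geq\kappa_1^2+\kappa_2^2\geq2H^2$, so $H\leq Q$.

Now assume \eqref{Eq:Star}. Every term of the sum $Q^2=\sum\kappa_i(\kappa_i-H)$ is nonnegative. If $\kappa_1>2Q$, the first term alone would be at least $\kappa_1(\kappa_1-Q)>Q^2$. Finally $|A|\leq|H|+Q$ and $|H|\leq2Q-H$.
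\end{proof}

Consider the $C^1$ vector field and the function
$$
V=\frac{Du}W,\qquad\sigma=|V|<1 .
$$
Dots, lengths of vectors, divergences and integrals are all Euclidean. Since $g^{-1}=I-V\otimes V$, the Jacobian matrix of $V$ is
$$
S=DV=W^{-1}g^{-1}D^2u .
$$
This is the shape operator, and it is self-adjoint with respect to $g$. Thus $\dv V=H$, and the Ricci operator is $HS-S^2$. Where $\sigma>0$, the vector $E=V/(W\sigma)$ has unit length for $g$ and points in the direction of the gradient of the height. Let $\kappa=g(SE,E)$ be the normal curvature in this direction. The relation $gV=W^2V$ gives
\begin{equation}\label{Eq:Dsigma}
\xi\cdot D\sigma=\frac{V\cdot S\xi}\sigma=\frac{g(E,S\xi)}W\quad\text{for all }\xi\in\R^n .
\end{equation}
Taking $\xi=V$ and $\xi=HV-SV$, and using $g\leq W^2I$ for general $\xi$, we find
\begin{equation}\label{Eq:Three}
V\cdot D\sigma=\sigma\kappa,\qquad(HV-SV)\cdot D\sigma=\sigma\Ric(E,E),\qquad|D\sigma|\leq|A| .
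\end{equation}
In the next statement the terms $\beta\sigma^\beta\kappa$ and $\beta\sigma^\beta\Ric(E,E)$ are read as zero where $\sigma=0$, and $\sigma^0=1$.

\begin{theorem}\label{Thm:Identity}
Let $u\in C^2(\Omega)$, $\zeta\in C^2_c(\Omega)$ and $\beta\geq0$. Then
\begin{equation}\label{Eq:Identity}
-\int\sigma^\beta\big(\Scal+\beta\Ric(E,E)\big)\zeta=\int\sigma^\beta\Big((2H+\beta\kappa)\,V\cdot D\zeta+D^2\zeta(V,V)\Big).
\end{equation}
If \eqref{Eq:Star} holds and $\zeta\geq0$, then
\begin{align}
\int\sigma^\beta Q^2\zeta&\leq(2\sqrt n+\beta)\int\sigma^{\beta+1}|A|\,|D\zeta|+\int\sigma^{\beta+2}|D^2\zeta|,\label{Eq:Second}\\
\int\sigma^\beta|A|\,\zeta&\leq(3+2\beta)\int\sigma^\beta Q\,\zeta+\int\sigma^{\beta+1}|D\zeta| .\label{Eq:First}
\end{align}
\end{theorem}

\begin{proof}
The field $Z=\sigma^\beta V$ is $C^1$, and by \eqref{Eq:Three}
\begin{equation}\label{Eq:DivZ}
\dv Z=\sigma^\beta(H+\beta\kappa).
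\end{equation}
For any two $C^1$ vector fields one has, in the sense of distributions,
$$
\partial_i\big(Z^i\partial_jV^j-Z^j\partial_jV^i\big)=\partial_jV^j\,\partial_iZ^i-\partial_jV^i\,\partial_iZ^j .
$$
Indeed, when $V$ is smooth its second derivatives cancel, and the general case follows by mollifying $V$. For our fields this identity and \eqref{Eq:Three} give
\begin{align*}
\dv(HZ-SZ)&=\sigma^\beta(H^2-\tr S^2)+\beta\sigma^{\beta-1}(HV-SV)\cdot D\sigma\\
&=\sigma^\beta\big(\Scal+\beta\Ric(E,E)\big).
\end{align*}
So the left side of \eqref{Eq:Identity} equals $\int(HZ-SZ)\cdot D\zeta$. Since $(SZ)^i=\partial_j(V^iZ^j)-V^i\dv Z$, a second integration by parts turns this into
$$
\int\Big(HZ\cdot D\zeta+(\dv Z)\,V\cdot D\zeta+D^2\zeta(V,Z)\Big).
$$
By \eqref{Eq:DivZ} this is the right side of \eqref{Eq:Identity}.

Inequality \eqref{Eq:Second} follows because $\Ric(E,E)\leq0$, $|H|\leq\sqrt n|A|$ and $|\kappa|\leq|A|$. Next, integrating \eqref{Eq:DivZ} against $\zeta$ and using $\kappa\leq\kappa_1\leq2Q$, we get
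$$
-\int\sigma^\beta H\zeta\leq2\beta\int\sigma^\beta Q\zeta+\int\sigma^{\beta+1}|D\zeta| .
$$
Together with $|A|\leq3Q-H$ this is \eqref{Eq:First}.
\end{proof}

Condition \eqref{Eq:Star} does not bound $|A|$ pointwise by $Q$, since $H$ may be very negative. Inequality \eqref{Eq:First} supplies such a bound on average. Neither \eqref{Eq:Second} nor \eqref{Eq:First} contains a power of $W$, so the steep parts of the graph need no separate treatment.

\section{Interior Gradient Estimate and Proof of Main Theorem}\label{Sec:Proof}

We now combine the two inequalities of Theorem \ref{Thm:Identity} with the Sobolev inequality
$$
\|h\|_{L^\chi}\leq C\|Dh\|_{L^1},\qquad\chi=\frac n{n-1},
$$
for $h\in C_c^1(\R^n)$. Throughout this section $C$ denotes a constant that depends only on $n$.

\begin{lemma}\label{Lem:Caccioppoli}
Suppose that the graph of $u\in C^2(\Omega)$ satisfies \eqref{Eq:Star}. Let $p\geq2$, and let $\eta\in C^2_c(\Omega)$ satisfy $0\leq\eta\leq1$ and $|D\eta|^2+|D^2\eta|\leq L^2$. Then
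\begin{align}
\int\sigma^{p-2}Q^2\eta^4&\leq Cp^4L^2\int\sigma^p\eta^2,\label{Eq:CaccQ}\\
\int|D(\sigma^p\eta^3)|&\leq Cp^4L\int\sigma^p\eta^2 .\label{Eq:CaccD}
\end{align}
\end{lemma}

\begin{proof}
Put
$$
I_0=\int\sigma^p\eta^2,\qquad I_1=\int\sigma^{p-1}|A|\eta^3,\qquad I_2=\int\sigma^{p-2}Q^2\eta^4 .
$$
By \eqref{Eq:First} with $\beta=p-1$, $\zeta=\eta^3$, and the Cauchy--Schwarz inequality,
$$
I_1\leq3p\sqrt{I_0I_2}+3LI_0 .
$$
By \eqref{Eq:Second} with $\beta=p-2$ and $\zeta=\eta^4$,
$$
I_2\leq CpLI_1+CL^2I_0\leq Cp^2L\sqrt{I_0I_2}+CpL^2I_0 .
$$
Young's inequality gives \eqref{Eq:CaccQ}, and then $I_1\leq Cp^3LI_0$. Since $|D\sigma|\leq|A|$, the left side of \eqref{Eq:CaccD} is at most $pI_1+3LI_0$.
\end{proof}

\begin{theorem}\label{Thm:Gradient}
Suppose that the graph of $u\in C^2(B_R)$ satisfies \eqref{Eq:Star}. Then
$$
\sup_{B_{R/4}}\frac{|Du|}{\sqrt{1+|Du|^2}}\leq\frac CR\osc_{B_R}u .
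$$
In particular this holds if $n\geq3$ and $\Ric<0$, or if $\Ric\leq0$ and $H$ does not change sign.
\end{theorem}

\begin{proof}
We may assume that $R=1$, $u(0)=0$ and $m=\osc_{B_1}u<\infty$. Let $p_i=2\chi^i$ and $r_i=(1+2^{-i})/4$. Apply \eqref{Eq:CaccD} with $p=p_i$ and a cutoff supported in $B_{r_i}$, equal to $1$ on $B_{r_{i+1}}$, for which $L=C2^i$. The Sobolev inequality gives
$$
\|\sigma\|_{L^{p_{i+1}}(B_{r_{i+1}})}\leq\big(C2^ip_i^4\big)^{1/p_i}\|\sigma\|_{L^{p_i}(B_{r_i})} .
$$
The product of these factors converges, and therefore
\begin{equation}\label{Eq:Moser}
\sup_{B_{1/4}}\sigma\leq C\|\sigma\|_{L^2(B_{1/2})} .
\end{equation}

To bound the right side, fix a cutoff $\eta$ supported in $B_1$ and equal to $1$ on $B_{1/2}$, and put $J=\int\sigma^2\eta^4$. By \eqref{Eq:CaccQ} with $p=2$ and with $\eta^2$ in place of $\eta$, we have $\int Q^2\eta^8\leq CJ$. Then \eqref{Eq:First} with $\beta=0$ gives
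$$
\int|A|\eta^4\leq3\int Q\eta^4+C\int\sigma\eta^3\leq C\sqrt J .
$$
Since $\sigma^2\leq Du\cdot V$ and $\dv V=H$,
$$
J\leq\int\eta^4\,Du\cdot V=-\int u\big(H\eta^4+4\eta^3V\cdot D\eta\big)\leq Cm\sqrt J .
$$
Hence $\sqrt J\leq Cm$, and the estimate follows from \eqref{Eq:Moser}. In the two special cases, \eqref{Eq:Star} holds for $u$ or for $-u$, in the first case by Lemma \ref{Lem:Algebra}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Put $\mu=\liminf_{R\to\infty}R^{-1}\osc_{B_R}u$. For any $x\in\R^n$, the ball $B_{R/2}(x)$ lies in $B_R$ once $R$ is large. Applying Theorem \ref{Thm:Gradient} on this ball, we get $\sigma(x)\leq2C\mu$. If $\mu=0$, then $u$ is constant and its graph is flat. So $\mu>0$, which is the first statement.

Under the hypothesis of the second statement we may assume that the index is one. If $\mu$ were finite, Proposition \ref{Prop:LargeSlope} on the same balls would give
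$$
|Du(x)|\leq(1+8\mu)\exp(208\mu^2)\quad\text{for all } x,
$$
contrary to Theorem \ref{Thm:BoundedSlope}. Hence $\mu=\infty$.
\end{proof}

\begin{proof}[Proof of the Corollary]
We may assume that the hypersurface is connected. Suppose that its unit normal $\nu$ satisfies $\nu\cdot\xi\geq c>0$ for a fixed unit vector $\xi$. The orthogonal projection to $\xi^\perp$ then multiplies the length of every tangent vector by at least $c$. By completeness it is a covering map, and hence a diffeomorphism onto $\xi^\perp$. So the hypersurface is an entire graph over $\R^3$ with bounded gradient, which the Main Theorem excludes.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{Bern} S. Bernstein, {\it \"Uber ein geometrisches Theorem und seine Anwendung auf die partiellen Differentialgleichungen vom elliptischen Typus}, Math. Z. {\bf 26} (1927), 551--558.

\bibitem{BDM} E. Bombieri, E. De Giorgi, and M. Miranda, {\it Una maggiorazione a priori relativa alle ipersuperfici minimali non parametriche}, Arch. Rational Mech. Anal. {\bf 32} (1969), 255--267.

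\bibitem{BMQ} V. Bonini, S. Ma, and J. Qing, {\it Hypersurfaces with nonnegative Ricci curvature in $\mathbb{H}^{n+1}$}, Calc. Var. Partial Differential Equations {\bf 58} (2019).

\bibitem{CC} L. A. Caffarelli and X. Cabr\'e, {\it Fully Nonlinear Elliptic Equations}, Amer. Math. Soc. Colloq. Publ. {\bf 43}, Providence, RI, 1995.

\bibitem{Chern} S. S. Chern, {\it On the curvatures of a piece of hypersurface in Euclidean space}, Abh. Math. Sem. Univ. Hamburg {\bf 29} (1965), 77--91.

\bibitem{Ef} N. V. Efimov, {\it Generation of singularities on surfaces of negative curvature}, Mat. Sb. {\bf 64} (1964), 286--320.

\bibitem{Fon} F. Fontenele, {\it Heinz type estimates for graphs in Euclidean space}, Proc. Amer. Math. Soc. {\bf 138} (2010), 4469--4478.

\bibitem{Hopf1} E. Hopf, {\it Bemerkungen zu einem Satze von S. Bernstein aus der Theorie der elliptischen Differentialgleichungen}, Math. Z. {\bf 29} (1929), 744--745.

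\bibitem{Hopf2} E. Hopf, {\it On S. Bernstein's theorem on surfaces $z(x,y)$ of nonpositive curvature}, Proc. Amer. Math. Soc. {\bf 1} (1950), 80--85.

\bibitem{IL} H. Ishii and P.-L. Lions, {\it Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations {\bf 83} (1990), 26--78.

\bibitem{Mickle} E. J. Mickle, {\it A remark on a theorem of Serge Bernstein}, Proc. Amer. Math. Soc. {\bf 1} (1950), 86--89.

\bibitem{Mo1} J. Moser, {\it A new proof of De Giorgi's theorem concerning the regularity problem for elliptic differential equations}, Comm. Pure Appl. Math. {\bf 13} (1960), 457--468.

\bibitem{Mo2} J. Moser, {\it On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl. Math. {\bf 14} (1961), 577--591.

\bibitem{Re1} R. C. Reilly, {\it On the Hessian of a function and the curvatures of its graph}, Michigan Math. J. {\bf 20} (1973), 373--383.

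\bibitem{Re2} R. C. Reilly, {\it Applications of the Hessian operator in a Riemannian manifold}, Indiana Univ. Math. J. {\bf 26} (1977), 459--472.

\bibitem{SX} B. Smyth and F. Xavier, {\it Efimov's theorem in dimension greater than two}, Invent. Math. {\bf 90} (1987), 443--450.

\bibitem{Yau} S.-T. Yau, {\it Problem section}, in Seminar on Differential Geometry, Ann. of Math. Stud. {\bf 102}, Princeton Univ. Press, 1982, 669--706.

\end{thebibliography}
\end{document}
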